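\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Coind}{\operatorname{Coind}_{\mathbb{Z}_2}}

\begin{document}
\title{{\huge \bf Average colors, general position, and\\
the generalized Lov\'asz conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A direct proof is given of \v Zivaljevi\'c's extension of the
Babson--Kozlov--Lov\'asz coloring theorem to simplicial complexes.
The colors are taken to be points in general position in a Euclidean
space. Each map in the argument is then a difference of two ``average
colors'', each homotopy is a straight line, and the only topological
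tool is the degree of a map of spheres. An example shows that the
parity assumption in the theorem is necessary in every dimension.
\end{abstract}

\section{Introduction}

The holonomy of a simplicial complex records how the vertices of a
facet are permuted when it is moved around a closed chain of facets.
\v Zivaljevi\'c \cite{Ziv05a} \cite{Ziv05} discovered that this
invariant leads to lower bounds for chromatic numbers. His main
theorem \cite[Theorem~4.21]{Ziv05} concerns a $d$-dimensional complex
$\Gamma$ with an involution that acts on some facet as a non-trivial
holonomy. It asserts that, for pure $d$-dimensional $K$ and even $m$,
\[
\Coind(\Hom(\Gamma,K))\geq m \ \Rightarrow\ \chi(K)\geq m+d+2 .
\]
Our aim is to derive this implication straight from the definitions,
with no appeal to the homotopy theory of $\Hom$-complexes.

\subsection{The guiding observation}

Suppose that $m+d+1$ colors are placed in general position in
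$\mathbb{R}^{m+1}$, and that the $d+1$ vertices of a facet receive
disjoint, non-empty sets of colors. Any two of these vertices hold at
most $m+2$ colors between them, so their color sets have disjoint
convex hulls. The difference of their average colors is therefore a
non-zero vector of $\mathbb{R}^{m+1}$. For the same reason this vector
stays non-zero while the facet slides to a neighboring one. A single
count thus provides both the map to the sphere $S^m$ and its
``parallel transport'', which in \cite{Ziv05} are two separate
constructions.

\subsection{Plan of the paper}

Section~\ref{sec:defs} recalls the definitions. The theorem and its
entire proof are in Section~\ref{sec:main}, preceded in
Section~\ref{sec:earlier} by a comparison with earlier arguments.
Sections~\ref{sec:graphs} and~\ref{sec:parity}, on graphs and on the
parity of $m$, are complements on which the proof does not depend.

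\section{Holonomy and $\Hom$-complexes}\label{sec:defs}

All simplicial complexes are finite, and $V(K)$ is the vertex set of
$K$. A simplicial map is {\em non-degenerate} if it is injective on
every simplex. A {\em coloring} of $K$ gives different colors to the
two ends of every edge, and $\chi(K)$ is the least number of colors
needed.

\subsection{Flips and $\Phi_d$-complexes}

Let $\Gamma$ be a pure $d$-dimensional complex. An {\em ordered facet}
is a list $a=(a_0,\ldots,a_d)$ of the vertices of a $d$-simplex of
$\Gamma$. A {\em flip} passes from one ordered facet to another by
changing a single entry. The {\em holonomy group}, or Joswig's group
of projectivities \cite{Joswig}, of a facet
$\sigma=\{v_0,\ldots,v_d\}$ is denoted by $\Pi(\Gamma,\sigma)$. It
consists of the permutations $\tau$ of $\sigma$ for which some
sequence of flips leads from $(v_0,\ldots,v_d)$ to
$(\tau v_0,\ldots,\tau v_d)$.

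\begin{defin}{\rm (\cite[Definition~4.18]{Ziv05})}
A {\em $\Phi_d$-complex} is a pure $d$-dimensional complex $\Gamma$,
together with a simplicial involution $\omega$ and an
$\omega$-invariant facet $\sigma$, such that $\omega|_\sigma$ belongs
to $\Pi(\Gamma,\sigma)$ and is not the identity.
\end{defin}

In particular $d\geq 1$. The basic example is an odd cycle with a
reflection.

\subsection{Points of $\Hom(\Gamma,K)$}

A point of $\Hom(\Gamma,K)$ is a family $y=(y_v)_{v\in V(\Gamma)}$ of
probability vectors on $V(K)$, such that every choice of one vertex
from each support $\supp y_v$ defines a non-degenerate simplicial map
$\Gamma\to K$. This is the cell complex of
\cite[Definition~4.7]{Ziv05}, written in barycentric coordinates. If
$c$ is a coloring of $K$, then by definition
\begin{equation}\label{eq:disjoint}
c(\supp y_u)\cap c(\supp y_v)=\emptyset
\quad\mbox{for every edge $uv$ of $\Gamma$.}
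\end{equation}

The involution $\omega$ acts by $(\omega y)_v=y_{\omega v}$. For
$m\geq 0$, the inequality $\Coind(\Hom(\Gamma,K))\geq m$ says that
there is a continuous map $\mu=(\mu_v):S^m\to\Hom(\Gamma,K)$ with
\begin{equation}\label{eq:equiv}
\mu_v(-x)=\mu_{\omega v}(x)\quad\mbox{for all $v$ and $x$.}
\end{equation}

\subsection{The degree}

The degree of a continuous map $g:S^m\to\mathbb{R}^{m+1}\setminus\{0\}$
is that of $g/\|g\|$, computed in reduced homology so as to include
$m=0$. We need two textbook facts, see \cite[Section~2.2 and
Proposition~2B.6]{Hatcher}.
\begin{enumerate}
\item[(D1)] The degree is a homotopy invariant, and
$\deg(-g)=(-1)^{m+1}\deg g$.
\item[(D2)] (Borsuk) If $g(-x)=-g(x)$ for all $x$, then $\deg g$ is
odd.
\end{enumerate}

\section{The coloring theorem}

\subsection{Earlier proofs -- a comparison}\label{sec:earlier}

Lov\'asz \cite{Lovasz} proved, in today's language, that
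$\chi(G)\geq k+3$ whenever $\Hom(K_2,G)$ is $k$-connected. He
conjectured that $\chi(G)\geq k+4$ whenever $\Hom(C_{2r+1},G)$ is
$k$-connected, and Babson and Kozlov \cite{BK} established this by
spectral sequence computations. \v Zivaljevi\'c found a much simpler
argument for odd $k$ and extended it to all $\Phi_d$-complexes. Short
proofs for odd cycles and all $k$ are due to Schultz \cite{Schultz1}
\cite{Schultz2} and Kozlov \cite{Kozlov}. Further test graphs were
constructed by Dochtermann and Schultz \cite{DS}.

The proof in \cite{Ziv05} passes through the auxiliary space
$Y=\Hom(K_{d+1},K_{m+d+1})$ and has three parts.
\begin{enumerate}
\item[(a)] A map into $Y$ is transported along a chain of facets.
Invariance of its homotopy class is deduced from a theory of vertex
collapses, which rests on the Order Homotopy Theorem.
\item[(b)] The existence of an equivariant map $Y\to S^m$ is deduced
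from the theorem that $Y$ is homotopy equivalent to a wedge of
$m$-spheres.
\item[(c)] A contradiction is obtained from (D1) and (D2).
\end{enumerate}
Schultz \cite{Schultz2} obtains homotopies as in (a) more
economically, from paths in $\Hom(G,G')$ and a composition map
$\Hom(G,G')\times\Hom(G',G'')\to\Hom(G,G'')$. His general theorems
have different symmetry hypotheses, but the method adapts to
$\Phi_d$-complexes. In (b) one can also just note that $Y$ is a free
$\mathbb{Z}_2$-complex of dimension $m$, and extend a map over its
skeleta. These two changes give the shortest proof that we can
assemble from the literature. It still requires the space $Y$, the
composition map, and the equivariant extension argument.

The proof below keeps \v Zivaljevi\'c's idea of following a degree
around a closed chain of facets, as well as his final step (c). What
is new, as far as we know, is that (a) and (b) are replaced by one
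formula and one count of colors. The tools are classical. Points in
general position are behind the proofs of Kneser's conjecture by
B\'ar\'any \cite{Barany} and Greene \cite{Greene}, and subtracting
points of disjoint faces is the usual test map on a deleted product
\cite[Chapter~5]{Matousek}.

\subsection{A direct proof of the generalized B-K-L theorem}
\label{sec:main}

The following is \cite[Theorem~4.21]{Ziv05}, except that $K$ need not
be pure or $d$-dimensional.

\begin{theo}\label{thm:main}
Let $\Gamma$ be a $\Phi_d$-complex, $K$ a simplicial complex, and
$m\geq 0$ an even integer. Then
\[
\Coind(\Hom(\Gamma,K))\geq m \ \Rightarrow\ \chi(K)\geq m+d+2 .
\]
\end{theo}

\medskip\noindent
{\bf Proof:} Let $\mu$ be as in (\ref{eq:equiv}), and suppose that $K$
has a coloring $c$ with $m+d+1$ colors. Take these colors to be the
points $(j,j^2,\ldots,j^{m+1})\in\mathbb{R}^{m+1}$ for
$j=1,\ldots,m+d+1$. By Vandermonde's determinant, any $m+2$ of them
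are affinely independent. For a vertex $v$ and an ordered facet $a$ of
$\Gamma$, define continuous maps $S^m\to\mathbb{R}^{m+1}$ by
\[
f_v(x):=\sum_{w\in V(K)}\mu_v(x)(w)\,c(w),
\qquad g_a:=f_{a_0}-f_{a_1}.
\]
Thus $f_v(x)$ is the average color of $v$.

We claim that if ordered facets $a$ and $b$ differ in at most one
entry, then
\begin{equation}\label{eq:segment}
(1-t)\,g_a(x)+t\,g_b(x)\neq 0
\quad\mbox{for all } x\in S^m,\ t\in[0,1].
\end{equation}
Indeed, let $A_i:=c(\supp\mu_{a_i}(x))\cup c(\supp\mu_{b_i}(x))$. For
$i\neq j$ we have $a_i=b_i$ or $a_j=b_j$, so each of $a_i,b_i$ is
adjacent to each of $a_j,b_j$. By (\ref{eq:disjoint}) the non-empty
sets $A_0,\ldots,A_d$ are pairwise disjoint, whence
\[
|A_0\cup A_1|\leq (m+d+1)-(d-1)=m+2 .
\]
So $\conv A_0$ and $\conv A_1$ are disjoint faces of a simplex. The
vector in (\ref{eq:segment}) is $p_0-p_1$, where
$p_i=(1-t)f_{a_i}(x)+tf_{b_i}(x)\in\conv A_i$, and the claim follows.
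Consequently $\deg g_a$ is defined, and flips do not change it.

Since $\omega|_\sigma$ is a non-trivial involution, $\sigma$ has an
ordering $a$ such that $\omega$ exchanges $a_0$ and $a_1$. Writing
$\omega a=(\omega a_0,\ldots,\omega a_d)$, we get from
(\ref{eq:equiv}) that $g_a(-x)=g_{\omega a}(x)=-g_a(x)$, so
$\deg g_a$ is odd by (D2). On the other hand, flips lead from $a$ to
$\omega a$ because $\omega|_\sigma\in\Pi(\Gamma,\sigma)$. As $m$ is
even, (D1) gives
\[
\deg g_a=\deg g_{\omega a}=\deg(-g_a)=-\deg g_a .
\]
Hence $\deg g_a=0$, a contradiction. \hfill$\square$

\begin{cor}\label{cor:conn}{\rm (cf.\ \cite[Corollary~4.23]{Ziv05})}
Let $\Gamma$ be a $\Phi_d$-complex, $K$ a simplicial complex, and
$k\geq -1$ an odd integer. Then
\[
\Hom(\Gamma,K)\mbox{ {\rm is $k$-connected} }\Rightarrow\
\chi(K)\geq k+d+3 .
\]
\end{cor}

\medskip\noindent
{\bf Proof:} For $-1\leq i\leq k$, an equivariant map
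$S^i\to\Hom(\Gamma,K)$ extends over the upper hemisphere of $S^{i+1}$
by connectivity, and then over the lower one by symmetry. So
Theorem~\ref{thm:main} applies with $m=k+1$. \hfill$\square$

\subsection{Consequences for graphs}\label{sec:graphs}

Graphs are regarded as complexes of dimension at most one. The next
statement appears for flag complexes $\Gamma$ as
\cite[Theorem~4.24]{Ziv05}.

\begin{cor}
Let $T$ be the $1$-skeleton of a $\Phi_d$-complex $\Gamma$, and let
$k\geq -1$ be odd. If $G$ is a graph and $\Hom(T,G)$ is $k$-connected,
then $\chi(G)\geq k+d+3$.
\end{cor}

\medskip\noindent
{\bf Proof:} Let $K$ be the clique complex of $G$. Graph homomorphisms
$T\to G$ are the same as non-degenerate maps $\Gamma\to K$, so
$\Hom(T,G)=\Hom(\Gamma,K)$. Since $\chi(G)=\chi(K)$,
Corollary~\ref{cor:conn} applies. \hfill$\square$

\begin{rem}{\rm
The parity of $m$ played no role in (\ref{eq:segment}). Schultz's
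comparison of an odd map with an even one \cite[Section~2]{Schultz2}
can therefore be carried out with the same formulas. Let
$\Gamma=C_{2r+1}$, with vertex set $\mathbb{Z}_{2r+1}$ and
$\omega(i)=-i$. Any two ordered edges of an odd cycle are connected by
flips, so the odd map $g_{(r,-r)}$ is homotopic to $g_{(0,1)}$. By
(\ref{eq:segment}) the latter is homotopic to
$\frac12(g_{(0,1)}+g_{(0,-1)})$. This map takes equal values at $x$
and $-x$, so its degree is even, contrary to (D2). Thus for odd cycles
Theorem~\ref{thm:main} holds for every $m$, which gives the Lov\'asz
conjecture for every $k$.}
\end{rem}

\subsection{The role of parity}\label{sec:parity}

For general $\Phi_d$-complexes the restriction to even $m$ cannot be
removed. When $m=d=1$ this follows from an example of Matsushita
\cite[Section~4]{Matsushita}, made of two pentagons joined by two
edges. A similar complex works in all cases.

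\begin{prop}
For every $d\geq 1$ and every odd $m\geq 1$, there are a
$\Phi_d$-complex $\Gamma$ and a pure $d$-dimensional complex $K$ with
$\Coind(\Hom(\Gamma,K))\geq m$ and $\chi(K)=m+d+1$.
\end{prop}

\medskip\noindent
{\bf Proof:} Let $K$ be the $d$-skeleton of the simplex on
$\{1,\ldots,m+d+1\}$, so that $\chi(K)=m+d+1$. View $S^m$ as the unit
sphere of the hyperplane $\sum x_j=0$ in $\mathbb{R}^{m+2}$, and
identify this hyperplane isometrically with $\mathbb{C}^{(m+1)/2}$. By
compactness there is an $\varepsilon>0$ with
$\max_j x_j>\varepsilon$ on $S^m$. Let $P(x)$ be the probability
vector on $\{1,\ldots,m+2\}$ proportional to
$(\max\{x_j-\varepsilon,0\})_j$. Then $P(x)$ and $P(x')$ have disjoint
supports whenever $\|x+x'\|\leq 2\varepsilon$. Choose $r\geq 1$ and
$\zeta\in\mathbb{C}$ with $\zeta^{2r+1}=1$ and
$|1+\zeta|\leq 2\varepsilon$.

Let $T$ consist of two disjoint cycles $(u_i)$ and $(v_i)$,
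$i\in\mathbb{Z}_{2r+1}$, and the edge $u_0v_0$. Let $\Gamma$ be the
join of $T$ with the simplex on $z_1,\ldots,z_{d-1}$, so $\Gamma=T$ if
$d=1$. The involution $\omega$ exchanges $u_i$ with $v_i$ and fixes
each $z_j$. The flips
\[
(u_0,v_0)\to(u_0,u_1)\to(u_2,u_1)\to\cdots\to(u_{2r},u_0)\to(v_0,u_0),
\]
with $z_1,\ldots,z_{d-1}$ appended to each pair, show that $\Gamma$ is
a $\Phi_d$-complex. Put
\[
\mu_{u_i}(x):=P(\zeta^ix),\qquad \mu_{v_i}(x):=P(-\zeta^ix),
\]
and let $\mu_{z_j}(x)$ be the unit mass at $m+2+j$. Adjacent vertices
of $\Gamma$ receive disjoint supports, so $\mu$ maps $S^m$ to
$\Hom(\Gamma,K)$. It is continuous and satisfies (\ref{eq:equiv}).
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BK} E.~Babson, D.N.~Kozlov. Proof of the Lov\'asz conjecture.
{\em Ann.\ of Math.} 165 (2007), 965--1007.

\bibitem{Barany} I.~B\'ar\'any. A short proof of Kneser's conjecture.
{\em J.\ Combin.\ Theory Ser.~A} 25 (1978), 325--326.

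\bibitem{DS} A.~Dochtermann, C.~Schultz. Topology of Hom complexes and
test graphs for bounding chromatic number. arXiv:0907.5079.

\bibitem{Greene} J.E.~Greene. A new short proof of Kneser's
conjecture. {\em Amer.\ Math.\ Monthly} 109 (2002), 918--920.

\bibitem{Hatcher} A.~Hatcher. {\em Algebraic Topology}. Cambridge
University Press, 2002.

\bibitem{Joswig} M.~Joswig. Projectivities in simplicial complexes and
colorings of simple polytopes. {\em Math.\ Z.} 240 (2002), 243--259.

\bibitem{Kozlov} D.N.~Kozlov. Cobounding odd cycle colorings.
arXiv:math/0602561.

\bibitem{Lovasz} L.~Lov\'asz. Kneser's conjecture, chromatic number,
and homotopy. {\em J.\ Combin.\ Theory Ser.~A} 25 (1978), 319--324.

\bibitem{Matousek} J.~Matou\v sek. {\em Using the Borsuk--Ulam
Theorem}. Springer, 2003.

\bibitem{Matsushita} T.~Matsushita. Answers to some problems about
graph coloring test graphs. arXiv:1303.1277.

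\bibitem{Schultz1} C.~Schultz. A short proof of
$w_1^n(\Hom(C_{2r+1},K_{n+2}))=0$ for all $n$ and a graph colouring
theorem by Babson and Kozlov. arXiv:math/0507346.

\bibitem{Schultz2} C.~Schultz. Graph colourings, spaces of edges and
spaces of circuits. arXiv:math/0606763.

\bibitem{Ziv05a} R.T.~\v Zivaljevi\'c. Parallel transport of
$\Hom$-complexes and the Lov\'asz conjecture. arXiv:math/0506075.

\bibitem{Ziv05} R.T.~\v Zivaljevi\'c. Combinatorial groupoids, cubical
complexes, and the Lov\'asz conjecture. arXiv:math/0510204.

\end{thebibliography}

\end{document}
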